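\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}
\newtheorem{dfn}[lmm]{Definition}
\newtheorem*{mythm}{Theorem}
\newtheorem{crl}{Corollary}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cZ{\mathcal Z}
\def\V{\mathcal V}
\def\E{\mathbf e}
\def\bt{\mathbf t}
\def\bu{\mathbf u}
\def\M{\overline{\mathfrak M}}
\def\RM{\R\overline{\mathcal M}}
\def\Om{\Omega}
\def\be{\beta}
\def\hb{\hbar}
\def\ev{\textnormal{ev}}
\def\nH{\textnormal{H}}
\def\nd{\textnormal{d}}
\def\lra{\longrightarrow}
\def\blr#1{\big\langle#1\big\rangle}

\begin{document}

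\title{A quantum Lefschetz theorem for disk invariants of\\ real complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under an orientability assumption, we express the genus~0 real Gromov-Witten (disk) invariants of a complete intersection (CI) in a real projective manifold through the invariants of the ambient manifold. The formula holds in all degrees, for any number of conjugate pairs of marked points with descendants, and with no condition on the canonical class. It yields closed formulas for Calabi-Yau (CY) CIs with several K\"ahler parameters. For CY CIs in a projective space, it reduces to the one-point formula of Popa~\cite{Po} and identifies the graph sums there with Euler class integrals.
\end{abstract}

\section{The disk quantum Lefschetz theorem}
\label{intro_sec}

Walcher~\cite{W} predicted, and Pandharipande-Solomon-Walcher~\cite{PSW} proved, that the disk invariants of the real quintic threefold come from a hypergeometric series built from double factorials. Popa~\cite{Po} extended this formula to the one-point invariants of the odd-dimensional CY CIs of odd multi-degree in~$\P^{n-1}$, confirming a conjecture of~\cite{JS}. The invariants in~\cite{Po} are defined as sums over graphs. Geometric invariants are constructed in \cite{So}, \cite{Ge}, \cite{FT}, and~\cite{GZ1}, and localization data for real-orientable projective CIs is determined in~\cite{GZ2}. These computations rest on the torus action on a projective space. For closed curves, in contrast, the quantum Lefschetz theorem of \cite{Le} and \cite{CoG} applies in any ambient manifold.

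In this paper, we prove a real counterpart of that theorem. It removes from the result of~\cite{Po} the restrictions to a projective space, to CY targets, to one marked point, and to primary insertions. It also allows the involution to permute the equations of the CI. No torus action is used.

Let $Y$ be a connected projective manifold with an anti-holomorphic involution~$\Om$. A holomorphic line bundle on $Y$ is \textsf{real} if it is equipped with a conjugation lifting~$\Om$. For a line bundle $K$ and $\be\in H_2(Y;\Z)$, we write $\bar K\equiv\overline{\Om^*K}$ and $\bar\be\equiv-\Om_*\be$, and denote by $K\be$ the degree of $K$ on~$\be$. Let $X\subset Y$ be the zero set of a transverse real section of
\begin{equation}\label{cL_e}
\cL\equiv\bigoplus_{i=1}^lL_i\oplus\bigoplus_{j=1}^m\big(K_j\oplus\bar K_j\big),
\end{equation}
where all $l+2m$ summands are globally generated line bundles and the $L_i$ are real. We make two assumptions.
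\begin{itemize}
\item[(A1)] $(Y,\Om)$ is given a coherent orientation, with sign $\epsilon_Y\!:H_2(Y;\Z)\to\{\pm1\}$; see Section~\ref{setup_subs}. Every real orientation in the sense of \cite{GZ1} or \cite{GZ3} provides one.
\item[(A2)] If the Maslov indices $r_1,\ldots,r_l$ of $L_1,\ldots,L_l$ on a continuous disk in $Y$ with boundary in the real locus are all even, then $r_1+\ldots+r_l\in4\Z$.
\end{itemize}
Condition (A2) holds, for example, if $l=0$, or if $l$ is even and the $L_i$ are odd powers of one real line bundle.

Denote by $\M_k(Y,\be)^{\Om}$ the moduli space of real stable genus~0 degree~$\be$ maps with $k$ conjugate pairs $z_i^{\pm}$ of marked points. Let $\ev_i$ and $\psi_i$ be the evaluation map and the cotangent class at~$z_i^+$. For a class $\Phi$ on this space and $\bt_1,\ldots,\bt_k\in\cH\equiv H^{2*}(Y;\Q)[\hb]$, let
\begin{equation}\label{Yinv_e}
\blr{\Phi;\bt_1,\ldots,\bt_k}^Y_{\be}\equiv
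\int_{[\M_k(Y,\be)^{\Om}]^{vir}}\Phi\prod_{i=1}^k\ev_i^*\bt_i(-\psi_i).
\end{equation}
The disk invariants $\langle\ldots\rangle^X_{\be}$ of Definition~\ref{disk_dfn} below are obtained by inserting an Euler class. They are integrals over the virtual class of the moduli space of real maps to~$X$ whenever (A2) holds in the stronger form
\begin{equation}\label{strong_e}
\sum_{i=1}^lr_i(r_i+1)\in4\Z\qquad\text{for every disk};
\end{equation}
see Proposition~\ref{Euler_prp}.

Let $\Delta_{\be'}$ be the class of the codimension~2 locus where a conjugate pair of nodes cuts off two disjoint subcurves, one of degree $\be'$ through $z_1^+$ and its conjugate through~$z_1^-$. Define
\begin{equation}\label{hkappa_e}
h\equiv-\psi_1+\sum_{\be'}\Delta_{\be'},\qquad
\kappa_K\equiv\ev_1^*c_1(K)+\sum_{\be'}(K\be')\Delta_{\be'}.
\end{equation}
The \textsf{disk factor} $E_{\be}$ is zero if some $L_i\be$ is even, and otherwise is
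\begin{equation*}
E_{\be}\equiv\prod_{i=1}^l(L_i\be)!!\Big(\frac h2\Big)^{\frac{L_i\be+1}2}
\ \prod_{j=1}^m\prod_{s=0}^{K_j\be}\big(\kappa_{K_j}-sh\big).
\end{equation*}

The other series in our formula come from the closed theory. Let
$$P_{\be}(\hb)\equiv\prod_L\prod_{j=1}^{L\be}\big(c_1(L)+j\hb\big),$$
where $L$ runs over the $l+2m$ summands of~$\cL$. With $\ev_{1*}$ denoting the virtual push-forward from the moduli space $\M_{0,k+1}(Y,\be)$ of closed curves, let
\begin{equation*}
\cI(\bt)\equiv\hb+\bt+\sum_{\be,k}\frac{q^{\be}}{k!}P_{\be}(\hb)\,
\ev_{1*}\!\left[\frac{\prod_{i=2}^{k+1}\ev_i^*\bt(-\psi_i)}{\hb-\psi_1}\right],
\qquad \mu(\bt)\equiv\big[\cI(\bt)\big]_+-\hb .
\end{equation*}
Here $[\,\cdot\,]_+$ discards the negative powers of~$\hb$. We call $\mu$ the \textsf{mirror map} and denote by $\partial_{\bu}\mu$ its derivative in the direction $\bu\in\cH$. Disk invariants are recorded with symbols $q^{\be/2}$, on which the closed variables act by
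\begin{equation*}
q^{\be'}\cdot q^{\be/2}\equiv\epsilon(\be')\,q^{(\be+\be'+\bar\be')/2},\qquad
\epsilon\equiv\epsilon_Y\epsilon_{\cL},\qquad
\epsilon_{\cL}(\be')\equiv(-1)^{\sum_j\bar K_j\be'}.
\end{equation*}

\begin{mythm}
Assume \textnormal{(A1)} and \textnormal{(A2)}. Let $b\in\Z^{\ge0}$ and $\bu,\bt\in\cH$ with $\Om^*\bt(-\hb)=-\bt(\hb)$. As formal series in $q$ and~$\bt$,
\begin{equation}\label{main_e}
\sum_{\be,k}\frac{q^{\be/2}}{2^kk!}
\blr{h^b;\partial_{\bu}\mu(\bt),\underbrace{\mu(\bt),\ldots,\mu(\bt)}_{k}}^X_{\be}
=\sum_{\be,k}\frac{q^{\be/2}}{2^kk!}
\blr{h^bE_{\be};\bu,\underbrace{\bt,\ldots,\bt}_{k}}^Y_{\be}.
\end{equation}
All invariants $\langle h^b;\bt_1,\ldots,\bt_k\rangle^X_{\be}$ are rational. They are determined, through \eqref{main_e}, by the closed and real genus~0 descendant invariants of~$Y$.
\end{mythm}

Suppose now that $X$ is CY, i.e.\ $c_1(\cL)=c_1(Y)$. For degree reasons, $\mu(0)=(I_0-1)\hb+I_0\mathbf J$ with $I_0\in\Q[[q]]$ and $\mathbf J\in H^2(Y;\Q)[[q]]$. Put $Q^{\be/2}\equiv\exp(\mathbf J\cdot\be/2)\,q^{\be/2}$. We call $\be$ \textsf{odd} if it is not of the form $\be'+\bar\be'$.

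\begin{crl}\label{CY_crl}
Let $X$ be CY and $\gamma\in H^{2*}(Y;\Q)$. If $\bu_{\gamma}\in\cH[[q]]$ is the unique solution of $\partial_{\bu}\mu(0)=\gamma$, then
$$\sum_{\be\ \textnormal{odd}}Q^{\be/2}\blr{h^b;\gamma}^X_{\be}
=\sum_{\be\ \textnormal{odd}}q^{\be/2}\blr{h^bE_{\be};\bu_{\gamma}}^Y_{\be}.$$
For $b=0$, this also holds with the sums taken over all $\be\neq0$.
\end{crl}

If $Y$ is Fano, the right-hand side is determined by the closed invariants of $Y$ and finitely many real ones; see Section~\ref{crl_subs}. We evaluate it in closed form for
\begin{equation}\label{prod_e}
Y=\P^{n-1}\times W\times W,\qquad W=\prod_{i=1}^g\P^{n_i-1},\qquad
\Om(x,v,v')=(\bar x,\bar v',\bar v),\qquad n\in2\Z,
\end{equation}
with the orientation described in Section~\ref{crl_subs}. Its sign is $\epsilon_Y(d;\mathbf d;\mathbf d')=(-1)^{\sum n_id_i'}$. The real classes are $\be=(d;\mathbf d;\mathbf d)$. Let $\mathbf c_j\in\Z^g$ be the multi-degree of $K_j$ on the first copy of $W$ minus its multi-degree on the second. With $[y]_r\equiv\prod_{s=0}^r(y+r-2s)$, define
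\begin{equation*}
\tau\equiv2\sum_{d\ \textnormal{odd},\ \mathbf d}q^{\be/2}\,
\frac{\prod_{i=1}^l(L_i\be)!!}{(d!!)^n}\
\mathfrak R\left\{\frac{\prod_{j=1}^m[\mathbf c_j\cdot\mathbf y]_{K_j\be}}{\prod_{i=1}^g[y_i]_{d_i}^{n_i}}\right\},
\end{equation*}
where $\mathfrak R$ takes the coefficient of $(y_1\cdots y_g)^{-1}$ in the expansion at infinity.

\begin{crl}\label{prod_crl}
Let $X$ be a CY CI of dimension $2p+1$ in \eqref{prod_e} satisfying \textnormal{(A2)}, with each $L_i$ of odd degree on~$\P^{n-1}$. The invariants of $X$ vanish for $d$ even, and
\begin{equation}\label{tau_e}
2\sum_{\be}Q^{\be/2}\blr{h^p;1}^X_{\be}=2^p\,\frac{\tau}{I_0}.
\end{equation}
With $\nH$ denoting the hyperplane class of $\P^{n-1}$, the following hold.
\begin{itemize}
\item[(1)] If $X$ is a threefold and $N_{\be}\equiv\frac1d\langle1;\nH\rangle^X_{\be}$, then $2\sum_{\be}N_{\be}Q^{\be/2}=\tau/I_0$.
\item[(2)] If $g=m=0$ and the series $I_j$ are as in Appendix~\ref{app}, then
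\begin{equation}\label{Popa_e}
2\sum_{d}Q^{d/2}\blr{1;\nH^p}^X_d
=2^p\Big(\frac{q}{I_p}\frac{\nd}{\nd q}\Big)\cdots\Big(\frac{q}{I_1}\frac{\nd}{\nd q}\Big)\frac{\tau}{I_0}.
\end{equation}
\end{itemize}
\end{crl}

The right-hand side of \eqref{Popa_e} is that of the theorem of~\cite{Po}, and every CI considered there is covered; see Appendix~\ref{app}. Thus the graph sums of~\cite{Po} are Euler class integrals in every odd dimension, and are integrals over the virtual class of $X$ when $\dim X\equiv3\bmod 4$. Both descriptions are asked for in \cite[Section~1]{Po}.

For an example with several parameters, take $Y=\P^1\times\P^2\times\P^2$ and $\cL=K\oplus\bar K$ with $K=\cO(1;3;0)$. Then $X$ is Schoen's threefold $S\times_{\P^1}\bar S$, where $S$ is the blowup of $\P^2$ at the nine base points of a pencil of cubics. The real sections of $X\to\P^1$ correspond to the sections of $S\to\P^1$. Corollary~\ref{prod_crl} gives $N_{(1;d_1;d_1)}=9,36,126$ for $d_1=0,1,2$. These are the numbers of exceptional curves, of lines through two base points, and of conics through five. It also gives the multiple cover numbers $N_{(d;0;0)}=(-1)^{(d-1)/2}\,9/d^2$.

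Our proof follows a plan familiar from the closed theory. The Euler class is compared with its analogue for polynomial maps~\cite{Gi}. The difference is a sum over comb-shaped curves \cite{Be},~\cite{Le}, which we compute one wall at a time as in~\cite{CK}. Real polynomial maps were proposed as a model for disk invariants in~\cite{JS}. The new points are that the real teeth of a comb contribute nothing, and that the Euler class remains defined across certain walls where the orientation flips. A different open analogue of the quantum Lefschetz theorem, concerning potentials of monotone Lagrangians, appears in~\cite{OQL}.

We leave two questions open.
\begin{itemize}
\item Under (A2), the invariants vanish unless $l$ is even. A hypersurface is therefore reached only after enlarging~$Y$, as with $\P^4\subset\P^5$. Is there a formula when only the moduli spaces for~$X$ are orientable?
\item Does \eqref{main_e} extend to real marked points, to insertions not coming from~$Y$, and to non-split bundles~$\cL$?
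\end{itemize}

\section{The disk invariants}

\subsection{Setup and virtual classes}
\label{setup_subs}

The superscript $\R$ denotes the fixed part of a conjugation. For a real map $f\!:C\to Y$ from a nodal genus~0 curve, let $\lambda(f)$ be the determinant line of $H^0(f^*TY)^{\R}-H^1(f^*TY)^{\R}$. Suppose $f$ is obtained from a real map $f_0$ by attaching a degree $\be'$ map $f'$ at a non-real point $p$ and its conjugate at~$\bar p$. Then $\lambda(f)$ and $\lambda(f_0)$ differ by the determinant of the cohomology of $f'^*TY(-p)$, which has a complex orientation. A \textsf{coherent orientation} is an orientation of all lines $\lambda(f)$, continuous in families, for which this comparison has sign $\epsilon_Y(\be')$ for some homomorphism~$\epsilon_Y$.

A real orientation in the sense of \cite{GZ1} or \cite{GZ3} includes a complex line bundle $K$ on~$Y$. It determines a homotopy class of real trivializations of $f^*(TY\oplus K^*\oplus\bar K^*)$, also for nodal domains; see \cite[Section~1]{GZ3}. Together with the complex orientation of the index of $f^*K^*$, this gives a coherent orientation with $\epsilon_Y(\be')=(-1)^{\bar K\be'}$.

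The moduli spaces $\RM_k$ of real genus~0 curves with $k$ conjugate pairs are oriented as follows; cf.~\cite{GZ4}. Outside of codimension~2, the map forgetting the last pair is the universal curve, with $z_k^+$ as the fiber coordinate. An orientation of the circle $\RM_2$ thus orients every~$\RM_k$. With $z_1^{\pm}$ placed at $0$ and~$\infty$, it is the quotient by $S^1$ of the complex orientation of $(\C^*)^{k-1}$, up to a sign depending only on the type of the involution. Since exchanging the two pairs acts trivially on $\RM_2$, this orientation is preserved by all permutations of the pairs. It is reversed by exchanging $z_i^+$ and~$z_i^-$. Adding auxiliary pairs to stabilize the domains, we obtain from a coherent orientation an orientation of each $\M_k(Y,\be)^{\Om}$ with the same properties.

We define the virtual class by a global finite-dimensional chart. Embed $Y$ equivariantly in a product $\P$ of projective spaces with an involution, so that the summands of $\cL$ extend as globally generated bundles and the conjugation and the section defining $X$ extend as well. The complete linear systems of the summands and of a real very ample bundle give such an embedding. Let $A$ be a real ample bundle on~$\P$. Let $U$ be an invariant tubular neighborhood of $Y$, with retraction~$\rho$; we identify the (co)homology of $U$ and~$Y$. Then
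$$M_k(\be)\equiv\M_k(U,\be)^{\Om}$$
is a smooth orbifold, on which the smoothing parameters of the nodes are part of a coordinate system.

Choose a sum $G$ of positive powers of $A$ and a real section $\sigma$ of $G$ generating the ideal of~$Y$. Its differential embeds the normal bundle $N$ of $Y$, which is globally generated, into $G|_Y$. The induced section $\tilde\sigma$ of $\cG\equiv\pi_*\ev^*G$ cuts out $\M_k(Y,\be)^{\Om}$. Over this set, $\cN\equiv\pi_*\ev^*N$ is a subbundle of~$\cG$. Extend $\cN^{\R}$ to a neighborhood and choose a homomorphism $\Pi\!:\cG^{\R}\to\cN^{\R}$ which is the identity on $\cN^{\R}$ along $\tilde\sigma^{-1}(0)$. Evaluation at the points of the domain shows that every limit of $\tilde\sigma/|\tilde\sigma|$ at a zero of $\tilde\sigma$ lies in~$\cN$. Therefore $\Pi\tilde\sigma$ has no other zeros nearby. Its localized Euler class defines
$$[\M_k(Y,\be)^{\Om}]^{vir}\in H_*\big(M_k(\be);\Q\big);$$
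the orientation is supplied by the exact sequence
$$0\lra H^0(f^*TY)\lra H^0(f^*T\P)\lra H^0(f^*N)\lra H^1(f^*TY)\lra0.$$
The class is independent of $\Pi$, since these maps form a convex set. It is the fundamental class if $H^1(f^*TY)$ always vanishes. For closed curves, the construction intersects the normal cone with the zero section of $\cN$ and so gives the usual virtual class.

Attaching $s$ closed curves and their conjugates defines an immersion
$$\iota\!:Z\equiv M_{k+s}(\be_0)\times_{U^s}\prod_{i=1}^s\M_{0,1+k_i}(U,\be_i)
\lra M_{k+\sum k_i}\Big(\be_0+\sum_{i=1}^s(\be_i+\bar\be_i)\Big).$$
The remaining marked points of the attached curves become points $z^+$. The normal bundle of $\iota$ is a sum of $s$ complex line bundles.

\begin{lmm}\label{split_lmm}
If $\eta_0,\eta_1,\ldots,\eta_s$ are even classes on the factors of $Z$, then
$$\int_{vir}\iota_*(\eta_0\eta_1\cdots\eta_s)=
\int_{vir}\eta_0\prod_{i=1}^s\epsilon_Y(\be_i)\,\ev_{k+i}^*\big(\ev_{1*}\eta_i\big).$$
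\end{lmm}

\begin{proof}
We take $s=1$ to simplify the notation. Let $Z'\supset Z$ be the locus $\rho\circ\ev_{k+1}=\rho\circ\ev_1$ in the product. The integral on the right is computed by the localized Euler class of $\cN_0^{\R}\oplus\cN_1$ on~$Z'$. Identify $G|_U$ with $\rho^*G$. The difference of the values at the two points to be glued maps $\cG_0^{\R}\oplus\cG_1$ to $G$, and maps $\cN_0^{\R}\oplus\cN_1$ onto~$N$. By this surjectivity, $\Pi$ can be chosen on $Z'$ to cover a projection $G\to N$. The induced section of $N$ cuts out $Z$ transversally near the maps to~$Y$. Over $Z$, the kernels of the two difference maps are $\iota^*\cG^{\R}$ and $\iota^*\cN^{\R}$, and what remains is the chart computing the left-hand side. For a fixed real curve, the parameters of the attached curve and of the node are holomorphic functions of the points~$z^+$ on it. The only sign is thus that of $\lambda(f)$.
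\end{proof}

\subsection{Tails and twisted bundles}

Fix $k\ge1$ and let $M=M_k(\be)$. The involution of a domain $C$ reverses the chain of components joining $z_1^+$ to~$z_1^-$. The \textsf{center} $C_0$ is the middle component of this chain or, if there is a middle node, the union of the two components through it. Let $0,\infty\in C_0$ be the images of $z_1^{\pm}$ under the contraction $C\to C_0$.

Every other node $e$ cuts off a \textsf{tail} $C_e$ not containing the center; we denote its degree by~$\be_e$. Any two tails are nested or disjoint. Let $t_e$ be the smoothing parameter and $D_e\equiv\{t_e=0\}\subset M$. If $e$ is real, so is $t_e$, and we call $D_e$ a \textsf{wall}. Otherwise, $t_e$ is a complex coordinate and $D_e=D_{\bar e}$. The $D_e$ are the local branches of closed immersed suborbifolds, and ``near $D_e$'' refers to an immersed tubular neighborhood.

We declare each marked pair to be either \textsf{light} or \textsf{heavy}. The \textsf{size} $|e|$ of a tail is $\infty$ if it contains a heavy point. Otherwise, it is $A\be_e$ plus the number of marked points on~$C_e$. By stability, sizes are positive, and finite sizes increase strictly under inclusion. In particular, distinct tails of the same finite size are disjoint.

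Let $\cC_e$ be the divisor swept out by $C_e$ in the universal curve over a complexification of~$M$. For $0\le w\le\infty$, define
$$L_w\equiv\ev^*L\otimes\cO\Big(\sum_{|e|\le w}(L\be_e)\,\cC_e\Big),\qquad
\V_w\equiv\bigoplus_L\pi_*L_w,$$
where $L$ runs over the summands of~$\cL$. The twist moves the whole degree of each tail of size at most $w$ off that tail. Thus $L_w$ has nonnegative degree on every component, and $\V_w$ is a vector bundle with a conjugation. Let $\cF_e\subset\V_w|_{D_e}$ be the subbundle of sections vanishing outside of~$C_e$. It is zero if $|e|\le w$. Otherwise, its $L$-summand has rank $L\be_e$.

\begin{lmm}\label{frame_lmm}
Let $1\le w<\infty$. Fix a point of $M$, and let $d_v$ be the degree of $L_{w-1}$ on the component $v$ of its domain. Near this point, $\pi_*L_{w-1}$ has a holomorphic frame consisting of $1$ and sections $y_v^j$, $1\le j\le d_v$, with the following properties.
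\begin{itemize}
\item[(a)] Along $D_e$, the $L$-summand of $\cF_e$ is spanned by the $y_v^j$ with $v\subset C_e$.
\item[(b)] If $|e|=w$ and $v\subset C_e$ contains $e$, then $d_v=L\be_e$ and $y_v^j|_{C_e}$ vanishes to order $j$ at~$e$. Replacing $y_v^j$ by $t_e^{-j}y_v^j$ for all such $e$ gives a frame of $\pi_*L_w$, which satisfies \textnormal{(a)} for the tails of size greater than~$w$.
\end{itemize}
\end{lmm}

\begin{proof}
Choose disjoint local sections of the universal curve through smooth points: $p_v$ through each component~$v$, and one more, $p_*$, through the center. Since the genus is zero, $L_{w-1}\cong\cO(\sum d_vp_v)$ locally on the base. Let $y_v$ be a function with a simple pole along $p_v$, no other poles, and a zero along~$p_*$. The powers $y_v^j$ have independent polar parts, so together with $1$ they form a frame. If $v\subset C_e$, then over $D_e$ the function $y_v$ has no pole on the complement of~$C_e$. It is constant there, and so zero. This gives~(a).

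For $e$ and $v$ as in (b), it follows that $y_v/t_e$ has at most simple poles along $p_v$ and~$\cC_e$, and no others. Thus $t_e^{-j}y_v^j$ is a section of $L_w$. Near the node, $y_v$ is one of two coordinates whose product is~$t_e$. On the complement of the tails of size~$w$, the function $t_e^{-j}y_v^j$ therefore has a single pole, of order $j$ at~$e$. The new sections again have independent polar parts.
\end{proof}

If $L$ is real and $L\be$ is odd, the center is smooth and has a circle of real points, since otherwise $L\be$ would be even. In this case the frames above can be chosen compatibly with the conjugation.

\begin{lmm}\label{infty_lmm}
If $L$ is a real line bundle on $\P$, then $2\kappa_L=(L\be)h$. If all $L_i\be$ are odd, then $\V_{\infty}^{\R}$ has a natural orientation, with rational Euler class~$E_{\be}$.
\end{lmm}

\begin{proof}
Each $L_{\infty}$ is trivial on the tails and descends to the center. Let $T=T_0C_0$. The derivative of the contraction at $z_1^+$ vanishes like the product of the $t_e$ with $z_1^+\in C_e$. By \eqref{hkappa_e}, $h=c_1(T)$ and $\kappa_L=c_1(L_{\infty}|_0)$.

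Suppose first that all centers are smooth, and let $r=L\be$. Then $L_{\infty}|_0\cong L_{\infty}|_{\infty}\otimes T^r$. If $L$ is real, the fibers at $0$ and $\infty$ are conjugate, so $2\kappa_L=rh$. If in addition $r$ is odd, a real section vanishing to order $(r+1)/2$ at $0$ does so at $\infty$ as well, and is zero. The jet of order $(r-1)/2$ at $0$ thus identifies $(\pi_*L_{\infty})^{\R}$ with a complex bundle. Its top Chern class is
$$\prod_{s=0}^{(r-1)/2}(\kappa_L-sh)=r!!\,(h/2)^{(r+1)/2}.$$
The real part of $\pi_*(K\oplus\bar K)_{\infty}$ is the complex bundle $\pi_*K_{\infty}$. The jet of order $K\be$ at $0$ shows that its top Chern class is $\prod_{s=0}^{K\be}(\kappa_K-sh)$.

Nodal centers occur only when all real line bundles have even degree. The two complex isomorphisms used above then still hold over the complexification, off the smooth divisor of nodal centers. The resulting identities of Chern classes hold up to multiples of the Thom class of this divisor. The restriction of this Thom class to $M$ is given by the Euler class of a real line bundle, and so is torsion.
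\end{proof}

Assume that all $L_i\be$ are odd. Where there are no tails, $\V_w=\V_{\infty}$. This orients $\V_w^{\R}$ over a dense open set; we call the result the \textsf{jet orientation}. A wall $D_e$ is \textsf{odd} for $\V_w$ if $|e|>w$ and some $L_i\be_e$ is odd.

When conjugate pairs of tails are removed from a curve, we call the rest the \textsf{core} and regard the attaching nodes as heavy marked points. If $z_1^+$ is on a removed tail, the node of this tail takes its place. The center, and hence~$h$, does not change.

\begin{lmm}\label{orient_lmm}
\textnormal{(1)} The jet orientation of $\V_w^{\R}$ extends over the complement of the walls with $|e|>w$ and $\sum_i\binom{L_i\be_e+1}2$ odd. All of these walls are odd.

\textnormal{(2)} Let $S$ be a set of non-real tails of the same finite size greater than $w$, no two of them conjugate. Over $\bigcap_{e\in S}D_e$, away from the odd walls, the exact sequence
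$$0\lra\bigoplus_{e\in S}\cF_e\xrightarrow{\ \xi\mapsto\xi+\bar\xi\ }\V_w^{\R}\lra\V_w^{\R}(\textnormal{core})\lra0$$
has sign $\prod_{e\in S}\epsilon_{\cL}(\be_e)$ with respect to the complex and jet orientations.
\end{lmm}

\begin{proof}
(1) Orientations extend across subsets of codimension~2, so it is enough to consider a generic point of a wall~$D_e$. There $\V_w=\V_{\infty}$ if $|e|\le w$. Otherwise $\V_w=\V_0$, and by Lemma~\ref{frame_lmm} with all pairs light, the determinant of $\V_0\to\V_{\infty}$ vanishes to order $\sum_L\binom{L\be_e+1}2$. The terms for $K_j$ and $\bar K_j$ are equal. This proves the first claim. Choosing one half of each real component of $C_e$, with the spheres attached to it, gives a disk with Maslov indices~$L_i\be_e$. If these are all even, $\sum_i\binom{L_i\be_e+1}2$ is even by~(A2).

(2) We may assume that the core and the tails are smooth. For a summand $K\oplus\bar K$, the map from $\cF_e$ to $\pi_*K_w$ is linear on the $K$-part and anti-linear on the $\bar K$-part. This gives the sign $\epsilon_{\cL}(\be_e)$.

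Let $L$ be a real summand. Suppose first that the nodes $e\in S$ lie in the half of the core containing~$0$, and let $D=\sum_{e\in S}(L\be_e)e$. The inclusion into $\V_{\infty}$ multiplies the frame elements of Lemma~\ref{frame_lmm} belonging to $e$ by the complex numbers~$t_e^j$. So the isomorphism matching the two frames preserves the jet orientations. It turns our sequence into a splitting of
$$0\lra H^0(C_0,L)^{\R}\lra H^0\big(C_0,L(D+\bar D)\big)^{\R}\lra H^0\big(L(D)|_D\big)\lra0.$$
This sequence respects the orientations if $D$ is a multiple of~$0$, by the filtration of jets. By continuity, it does so for all $D$ in this half. If $e$ lies in the other half, we use $\bar e$ instead. This changes the total sign by $(-1)^{\sum_iL_i\be_e}$, which is $1$ by (A2): a sphere of degree $\be_e$ joined to the real locus is a disk with Maslov indices $2L_i\be_e$.
\end{proof}

\subsection{The Euler class definition}

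We consider Hermitian metrics and unitary connections on $\V_w$ which respect the conjugation and the splitting into the summands $\pi_*L_w$. Such a pair is \textsf{adapted} if $\cF_e\perp\cF_{e'}$ over $D_e\cap D_{e'}$ whenever the two tails are disjoint, and each $\cF_e$ is parallel for the connection pulled back to~$D_e$.

\begin{lmm}\label{adapt_lmm}
Adapted pairs exist, and any two are joined by an adapted pair over $M\times[0,1]$. The same holds over any orbifold with a submersion to~$M$.
\end{lmm}

\begin{proof}
The condition on the metric is convex, and holds locally if the frames of Lemma~\ref{frame_lmm} are declared orthonormal. A partition of unity, with averaging over the conjugation and the isotropy groups, gives an adapted metric. The orthogonal reflections in the summands and in the $\cF_e$ then commute wherever two of them are defined.

We claim that if $R_1,R_2,\ldots$ are unitary involutions of a Hermitian bundle, defined over finitely many coordinate subspaces $D_1,D_2,\ldots$ and commuting over the intersections, then they are all constant in some unitary frame near the origin. Suppose $R_1,\ldots,R_{i-1}$ are constant. Let $x'$ be the coordinate projection of $x$ to $D_i$, and let $u(x)$ be the unitary part of the invertible matrix $1+R_i(x')R_i(0)$. Then $u(x)R_i(0)=R_i(x')u(x)$. If $x\in D_j$ with $j<i$, then $x'\in D_i\cap D_j$, so $u(x)$ commutes with~$R_j$. Changing the frame by $u$ makes $R_1,\ldots,R_i$ constant, which proves the claim.

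The trivial connection in such a frame makes all our subbundles parallel. This condition is convex, so the local connections can be patched and averaged. The same argument applies over $M\times[0,1]$, with the pair prescribed near the ends, and after pulling back by a submersion.
\end{proof}

Let $B$ be the union of the odd walls. Along an odd wall $D_e$, some $L_i$-summand of $\cF_e^{\R}$ is a parallel subbundle of odd rank. The Euler form of an adapted connection on $\V_w^{\R}$, which has coefficients in the orientation system of this bundle, therefore pulls back to zero on~$B$. It defines a relative class, which is independent of the adapted pair by Lemma~\ref{adapt_lmm}. The cohomology of $(M,B)$ with coefficients in a local system depends only on the restriction of the system to $M-B$. There the jet orientation trivializes it, by Lemma~\ref{orient_lmm}(1). We obtain a class in $H^*(M,B;\R)$, and denote its image by
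$$\E(\V_w)\in H^*(M;\R).$$
This class is represented by a closed current, the Euler form on $M-B$ for the jet orientation. The construction commutes with pull-backs. If the jet orientation extends over~$M$, then $\E(\V_w)$ is the usual Euler class of~$\V_w^{\R}$.

If some $L_i\be$ is even, then $\V_w^{\R}$ has a summand of odd rank and its Euler class is torsion. In this case, we set $\E(\V_w)=0$.

\begin{dfn}\label{disk_dfn}
The disk invariants of $(X,\Om)$ are the numbers
$$\blr{\Phi;\bt_1,\ldots,\bt_k}^X_{\be}\equiv\blr{\Phi\,\E(\V_0);\bt_1,\ldots,\bt_k}^Y_{\be}.$$
\end{dfn}

\begin{prp}\label{Euler_prp}
Suppose \eqref{strong_e} holds and all $L_i\be$ are odd. Then $\V_0^{\R}$ is oriented, and $\langle\ldots\rangle_{\be}^X$ is the integral \eqref{Yinv_e} over the virtual class of real maps to $X$ of degree $\be$ in~$Y$, with the induced orientation.
\end{prp}

\begin{proof}
By \eqref{strong_e} and Lemma~\ref{orient_lmm}(1), the jet orientation extends over~$M$. Let $\sigma_X$ be the section of $\cL$ defining~$X$. Then $(\sigma,\sigma_X)$ generates the ideal of $X$ in~$\P$, and the normal bundle of $X$ is $N\oplus\cL\subset G\oplus\cL$. The virtual class of $X$ is thus given by the section $(\Pi\tilde\sigma,\tilde\sigma_X)$ of $\cN^{\R}\oplus\V_0^{\R}$. Its localized Euler class is the product of those of the two components.
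\end{proof}

The last three sentences apply in every degree. If some $L_i\be$ is even, they show that the invariants of $X$ vanish for any orientation induced from one of~$\V_0^{\R}$, in agreement with Definition~\ref{disk_dfn}.

\section{Proof of the Theorem}

\subsection{Twisting by the tails of one size}

Fix $1\le w<\infty$. Let $Z_s$ be the space of maps in $M$ together with an ordered set $S$ of $s$ non-real tails of size~$w$, no two of them conjugate. Up to relabeling the marked points, $\iota_s\!:Z_s\to M$ is a disjoint union of immersions as in Lemma~\ref{split_lmm}. For $e\in S$, let $\psi_e$ and $\psi_e'$ be the cotangent classes at $e$ of the core and of the tail. The coefficients of $P_{\be_e}$ are pulled back to $Z_s$ by the evaluation at~$e$.

\begin{prp}\label{step_prp}
With $\E(\V_{w-1})$ on the right-hand side taken on the core,
\begin{equation}\label{step_e}
\E(\V_w)=\sum_{s\ge0}\frac1{2^ss!}\,\iota_{s*}\bigg(\E(\V_{w-1})\prod_{e\in S}\epsilon_{\cL}(\be_e)\,
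\frac{P_{\be_e}(-\psi_e)-P_{\be_e}(\psi_e')}{-\psi_e-\psi_e'}\bigg).
\end{equation}
Components of $Z_s$ that differ by replacing a tail with its conjugate contribute equally.
\end{prp}

\begin{proof}
We may assume that all $L_i\be$ are odd, since otherwise both sides vanish.

\emph{Step 1: a splitting.} For a tail $e$ of size~$w$, real or not, a summand~$L$, and $1\le j\le L\be_e$, let
$$\Lambda_{e,L,j}\equiv L|_{f(e)}\otimes(T_e^*C_e)^{\otimes j},$$
pulled back from $D_e$ to a tubular neighborhood. Near $D_e$, we choose a smooth embedding $\xi\!:\Lambda_{e,L,j}\to\pi_*L_{w-1}$ such that
\begin{itemize}
\item[(i)] over $D_e$, the section $\xi(\lambda)$ lies in $\cF_e$ and vanishes along $C_e$ to order $j$ at $e$, with leading coefficient~$\lambda$;
\item[(ii)] as a map to $\pi_*L_w$, the embedding $\xi$ is divisible by $t_e^j$;
\item[(iii)] over $D_{e'}$ with $C_{e'}\supset C_e$, the image of $\xi$ lies in $\cF_{e'}$.
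\end{itemize}
By Lemma~\ref{frame_lmm}, a multiple of $y_v^j$ satisfies these conditions locally. They are convex, so such embeddings exist globally and can be chosen compatibly with the conjugation.

Substitute these embeddings for the corresponding $y_v^j$ in Lemma~\ref{frame_lmm}. By (i) and~(iii), we again obtain a local frame of $\V_{w-1}$ satisfying~(a). In particular, the lines $\Lambda_{e,L,j}$ are independent, also where several branches meet. Let $\V^{\perp}$ be any complement to their sum. By~(ii), the inclusion $\V_{w-1}\to\V_w$ extends to a smooth map
\begin{equation}\label{modif_e}
\V^{\perp}\oplus\bigoplus_{e,L,j}\Lambda_{e,L,j}\otimes\cO(jD_e)\lra\V_w,
\end{equation}
where $\cO(D_e)$ is the complex line bundle whose canonical section is locally~$t_e$. By Lemma~\ref{frame_lmm}(b), the determinant of the inclusion is a unit times $\prod_{e,L,j}t_e^j$. Hence \eqref{modif_e} is an isomorphism.

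\emph{Step 2: connections.} We repeat the proof of Lemma~\ref{adapt_lmm} with the new frames, adding the reflections in the lines $\Lambda_{e,L,j}$ to the list. This gives an adapted pair on $\V_{w-1}$ for which, near the $D_e$, these lines are parallel and mutually orthogonal. In addition, $\Lambda_{e,L,j}\perp\cF_{e'}$ over $D_{e'}$ if $C_{e'}$ is disjoint from~$C_e$. We take $\V^{\perp}$ to be the orthogonal complement.

Give the bundles $\cO(D_e)$ metrics and unitary connections, compatible with the conjugation, for which the canonical section is parallel of length one outside of a thin neighborhood of~$D_e$. We choose these neighborhoods so thin that all the conditions above hold on them and on their overlaps. Then \eqref{modif_e} defines a metric and a connection on all of~$\V_w$, which agree with those of $\V_{w-1}$ outside of the neighborhoods. For $|e'|>w$, the subbundle $\cF_{e'}$ of $\V_w$ is obtained from that of $\V_{w-1}$ by twisting the lines $\Lambda_{e,L,j}$ contained in it. The new pair is therefore adapted.

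\emph{Step 3: Euler forms.} If $e$ is real, the connection on $\cO(D_e)$ comes from a Euclidean real line bundle and is flat. Off the wall, twisting by it changes neither the curvature nor the jet orientation. Thus the real tails do not change the Euler form.

For a conjugate pair $\{e,\bar e\}$, the real part of the sum of the lines belonging to $e$ and $\bar e$ is the complex bundle $\Lambda_e\equiv\bigoplus_{L,j}\Lambda_{e,L,j}$. Let $\alpha_{e,L,j}$ and $\nu_e$ be the Chern forms of $\Lambda_{e,L,j}$ and $\cO(D_e)$. The twist replaces $\alpha_{e,L,j}$ by $\alpha_{e,L,j}+j\nu_e$. Expanding the product over the pairs, we obtain
\begin{equation}\label{forms_e}
\textnormal{Eul}(\V_w^{\R})=\sum_S\textnormal{Eul}(\Lambda_S^{\perp})
\prod_{e\in S}\Big(\prod_{L,j}(\alpha_{e,L,j}+j\nu_e)-\prod_{L,j}\alpha_{e,L,j}\Big).
\end{equation}
Here $S$ runs over the sets of conjugate pairs of branches, with one tail chosen from each pair. The bundle $\Lambda_S^{\perp}$ is the orthogonal complement of $\bigoplus_{e\in S}\Lambda_e$ in $\V_{w-1}^{\R}$, with the quotient orientation. The $S$-term does not depend on the choice of the tails, which accounts for the factor $1/2^ss!$ and for the last claim.

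The $S$-term is supported near the image of $Z_s$ and is divisible by $\prod_{e\in S}\nu_e$, which is a Thom form of~$\iota_s$. Along each odd wall, $\Lambda_S^{\perp}$ still has a parallel subbundle of odd rank. So $\textnormal{Eul}(\Lambda_S^{\perp})$ defines a cohomology class near $Z_s$, as in the definition of~$\E$. Over $Z_s$, we have $\Lambda_e=\cF_e$, and $\Lambda_S^{\perp}$ is the bundle $\V_{w-1}^{\R}$ of the core with an adapted pair. By Lemmas~\ref{orient_lmm}(2) and~\ref{adapt_lmm}, this class restricts to $\E(\V_{w-1})\prod\epsilon_{\cL}(\be_e)$. Finally, $\alpha_{e,L,j}$ and $\nu_e$ restrict to representatives of $c_1(L)+j\psi_e'$ and $-\psi_e-\psi_e'$. Thus \eqref{forms_e} gives~\eqref{step_e}.
\end{proof}

\subsection{The proof}

Fix $b$, $\bu$, and $\bt$ as in the \textbf{Theorem}. For two further insertions $\bu'$ and~$\bt'$, let $\cZ_w(\bu',\bt')$ be the sum over $\be,k,k'$ of the integrals of $h^b\E(\V_w)$, weighted by $q^{\be/2}/(2^{k+k'}k!\,k'!)$, with the following insertions:
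\begin{itemize}
\item the first pair is either light and carries $\bu$ or is heavy and carries $\bu'$, and the two cases are added;
\item there are $k$ other light pairs carrying $\bt$ and $k'$ other heavy pairs carrying~$\bt'$.
\end{itemize}
Let $\mu_w$ be the sum of the terms of $\mu(\bt)-\bt$ with $A\be+k=w$. We claim that
\begin{equation}\label{wall_e}
\cZ_w(\bu',\bt')=\cZ_{w-1}\big(\bu'+\partial_{\bu}\mu_w,\ \bt'+\mu_w\big).
\end{equation}

Insert \eqref{step_e} into the left-hand side. A chosen tail contains no heavy points and at most one point from each light pair. Exchanging $z_i^+$ and $z_i^-$, for $i\ge2$, reverses the orientation and replaces $\bt(\hb)$ by $\Om^*\bt(-\hb)=-\bt(\hb)$. The two ways of placing such a pair on a tail and its conjugate thus contribute equally, which cancels the weight $1/2$ of the pair. If the first pair lies on a chosen pair of tails, the last claim of Proposition~\ref{step_prp} lets us choose the tail through~$z_1^+$ and cancel one factor of $2$ in $2^ss!$.

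We can now apply Lemma~\ref{split_lmm}. Since
$$\frac{P_{\be}(\hb)-P_{\be}(\psi)}{\hb-\psi}=\Big[\frac{P_{\be}(\hb)}{\hb-\psi}\Big]_+,$$
the sum over all possibilities for a tail not containing $z_1^+$ is the insertion $\mu_w$ at a new heavy point of the core. For the tail through $z_1^+$, it is the insertion $\partial_{\bu}\mu_w$ at the new first point, which is heavy. Each tail comes with the sign $\epsilon_Y(\be_e)\epsilon_{\cL}(\be_e)$, as in the action of $q^{\be_e}$. The remaining weights are those of the new heavy pairs in~$\cZ_{w-1}$. This proves~\eqref{wall_e}.

Iterating \eqref{wall_e}, we find that
$$\cZ_w(0,0)=\cZ_0\Big(\sum_{i\le w}\partial_{\bu}\mu_i,\ \sum_{i\le w}\mu_i\Big).$$
Each coefficient in $q$ and $\bt$ stabilizes as $w\to\infty$. By Lemma~\ref{infty_lmm}, the left-hand side tends to the right-hand side of~\eqref{main_e}. The class $\E(\V_0)$ does not distinguish light pairs from heavy ones, and $\bt+\sum_i\mu_i=\mu(\bt)$. So the right-hand side tends to the left-hand side of~\eqref{main_e}.

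It remains to prove the last two claims of the \textbf{Theorem}. The insertions with $\Om^*\bt(-\hb)=\bt(\hb)$ at a pair other than the first give zero, by exchanging the points of this pair. Since $\mu(\bt)=\bt$ modulo~$q$, the identity \eqref{main_e} and polarization express each degree $\be$ invariant of $X$ through the right-hand side and the invariants of $X$ with smaller~$A\be$. On the locus $\Delta_{\be'}$, the classes $h$ and $\kappa_K$ restrict to the classes $h$ and $\kappa_K+(K\be')h$ of the core. By \eqref{hkappa_e}, Lemma~\ref{split_lmm}, and induction on the degree in $h$ and~$\kappa$, the right-hand side of \eqref{main_e} is a combination of ordinary descendant invariants of~$Y$. These are rational. \qed

\subsection{The Calabi-Yau case}
\label{crl_subs}

\begin{proof}[Proof of Corollary~\ref{CY_crl}]
The solution $\bu_{\gamma}$ exists and is unique because $\partial_{\bu}\mu(0)=\bu$ modulo~$q$. Take $\bt=0$ and $\bu=\bu_{\gamma}$ in~\eqref{main_e}. The action of the closed variables preserves both the odd classes and the others, so the two parts of the identity can be treated separately.

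The virtual class and $\E(\V_0)$ are pulled back by the map forgetting a pair other than the first. If $\be$ is odd, there is never a middle node, so the center is not contracted and $h$ is pulled back as well. Integration along the fiber, a sphere with $2k$ marked points, gives the usual dilaton and divisor equations: a further insertion $\hb$ multiplies a $k$-point invariant by $2-2k$, and a further insertion $\mathbf J$ multiplies an invariant without $\psi$-classes by $\mathbf J\cdot\be$. Each such insertion has weight~$1/2$. In the presence of $k$ insertions $I_0\mathbf J$, the sum over the insertions $(I_0-1)\hb$ thus gives the factor~$I_0^{-k}$. The sum over $k$ then gives $\exp(\mathbf J\cdot\be/2)$.

For $b=0$, this applies to all $\be\ne0$. The terms with $\be=0$ vanish because $\RM_k$ has odd dimension.
\end{proof}

Let $\V'\to\M_{0,2}(Y,\be')$ be the bundle of sections of $\cL$ vanishing at the first marked point. Along $\Delta_{\be'}$ it is the parallel subbundle~$\cF_e$. By Lemma~\ref{orient_lmm}(2), $\E(\V_0)$ restricts there to $\epsilon_{\cL}(\be')\E(\V_0)e(\V')$. For a real line bundle $H$, the relation $2\kappa_H=(H\be)h$, \eqref{hkappa_e}, and Lemma~\ref{split_lmm} now give
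\begin{equation}\label{rec_e}
\frac{H\be}2\blr{h^{b+1};\gamma}^X_{\be}=\blr{h^b;c_1(H)\gamma}^X_{\be}
+\sum_{\be'}\epsilon(\be')(H\be')\blr{h^b;\ev_{1*}\big(e(\V')\ev_2^*\gamma\big)}^X_{\be-\be'-\bar\be'}.
\end{equation}
This recursion is akin to the real WDVV relation of~\cite{GZ4}. With $\cL=0$ and $H=A$, together with \eqref{hkappa_e}, it reduces the right-hand side of Corollary~\ref{CY_crl} to closed invariants and the numbers $\langle1;\gamma\rangle^Y_{\be}$. The latter vanish for $c_1(Y)\cdot\be>\dim Y+1$, so only finitely many are needed if $Y$ is Fano.

\begin{proof}[Proof of Corollary~\ref{prod_crl}]
We take $\P=U=Y$. Let $\cO_i(1)$ be the hyperplane bundles on the first copy of~$W$. By the Euler sequences, $\lambda(f)$ is the determinant of
$$\Big(\big(H^0(f^*\cO(1))^{\R}\big)^{\oplus n}\oplus\bigoplus_{i=1}^gH^0(f^*\cO_i(1))^{\oplus n_i}\Big)\Big/\big(\R\oplus\C^g\big).$$
Since $n$ is even, the first summand is canonically oriented by giving all its copies the same orientation. The other summands are complex. This is a coherent orientation with the stated sign. The automorphism negating one coordinate of $\P^{n-1}$ preserves our integrands and multiplies this orientation by $(-1)^{d+1}$. So the invariants with $d$ even vanish.

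Let $d$ be odd, and put $\theta=h/2$ and $y_i=\kappa_{\cO_i(1)}-d_i\theta$. The homogeneous coordinates of a map are sections of $\cO(1)_{\infty}$ and $\cO_i(1)_{\infty}$. Their jets at~$0$, as in Lemma~\ref{infty_lmm}, define a map from $M_1(\be)$ to a space of polynomial maps. This space is a fiber product of $g$ projective bundles over the weighted projective space with weights $1,3,\ldots,d$, each repeated $n$ times. The hyperplane class of the base pulls back to~$\theta$, and its top power has integral $(d!!)^{-n}$. The $i$-th projective bundle has the relation $\prod_{s=0}^{d_i}(y_i+(d_i-2s)\theta)^{n_i}=0$.

The maps with smooth domain correspond bijectively to the tuples of polynomials without base points, and all other maps go to the complement. The two orientations are quotients of the same orientation of the space of jets, so they differ by a sign independent of~$\be$. We orient $\RM_2$ so that this sign is~$+1$. Our map then has degree one. By Lemma~\ref{infty_lmm}, applied to $\cO(1)$ and to $\cO_i(1)\otimes\overline{\cO_i(1)}$,
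$$\kappa_{K_j}=(K_j\be)\theta+\mathbf c_j\cdot\mathbf y.$$
Integration over the fibers of the projective bundles is given by~$\mathfrak R$. Therefore,
$$2\sum_{\be}q^{\be/2}\blr{\theta^pE_{\be};1}^Y_{\be}=\tau.$$
By the string equation, $\partial_1\cI(0)=\cI(0)/\hb$, and so $\bu_1=1/I_0$. Corollary~\ref{CY_crl} now gives~\eqref{tau_e}.

For $\gamma=1$, the last sum in \eqref{rec_e} vanishes, since $e(\V')$ is pulled back by the map forgetting the second point. Thus $\frac d2\langle h;1\rangle^X_{\be}=\langle1;\nH\rangle^X_{\be}$, which proves~(1).

In case (2), $\epsilon=1$. By \cite[(1.6)]{PoZ}, the closed two-point invariants of $X$ satisfy
$$\nH^{j+1}+\sum_{d\ge1}d\,Q^d\,\ev_{1*}\big(e(\V')\ev_2^*\nH^j\big)=\frac{I_{j+1}}{I_1}\nH^{j+1}
\qquad\text{for}\quad 0\le j\le2p,$$
and $Q\frac{\nd}{\nd Q}=\frac q{I_1}\frac{\nd}{\nd q}$. Let $R_j\equiv\sum_dQ^{d/2}\langle h^{p-j};\nH^j\rangle^X_d$. Then \eqref{rec_e} reads $q\frac{\nd}{\nd q}R_j=I_{j+1}R_{j+1}$ for $j<p$. Since $2R_0=2^p\tau/I_0$ by \eqref{tau_e}, this proves~\eqref{Popa_e}.
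\end{proof}

\appendix
\section{Comparison with the notation of \cite{Po}}
\label{app}

The targets in \cite{Po} are the CIs $X_{\mathbf a}\subset\P^{n-1}$ with all $a_i$ odd, $\sum a_i=n$, and $n-l$ even. The involution used there becomes the standard conjugation after a linear change of coordinates. The series $I_j$ are defined by
$$F_0(x,q)\equiv\sum_{d\ge0}q^d\frac{\prod_{i=1}^l\prod_{r=1}^{a_id}(a_ix+r)}{\prod_{r=1}^d(x+r)^n},\qquad
I_j\equiv F_j(0,q),\qquad F_{j+1}\equiv\Big(1+\frac qx\frac{\nd}{\nd q}\Big)\frac{F_j}{I_j}.$$
By \cite{Gi}, $\cI(0)=\hb F_0(\nH/\hb,q)$. If $n$ is odd, we regard $X_{\mathbf a}$ as a CI of multi-degree $(\mathbf a,1)$ in~$\P^n$, which changes neither $F_0$ nor~$\tau$. We may thus assume that $n$ and $l$ are even, and then (A1) and (A2) hold.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|}\hline
\text{\cite{Po}}&\text{this paper}\\\hline\hline
\frac{n-l-2}2&p\\\hline
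\cO_{\P^{n-1}}(a_i)&L_i\\\hline
F&F_0\\\hline
J(q)\,\nH&\mathbf J\\\hline
\tau_{\mathbf a}(q)&\tau\\\hline
N^{disk}_{1,d}&2\langle1;\nH^p\rangle^X_d\\\hline
\end{array}$$
The last row follows by comparing \eqref{Popa_e} with the theorem of~\cite{Po}.

\end{document}
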